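\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp Edgeworth Expansions for Student's Statistic\\ under Cram\'er's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the Edgeworth expansion of Student's statistic is valid when smoothness is assumed only through the characteristic function of the observations. Hall proved expansions of every order for laws with an absolutely continuous component, whereas the standardized mean needs only Cram\'er's condition. We show that Cram\'er's condition yields exactly two terms. With a finite fourth moment the remainder is $o(n^{-1})$, and no faster rate holds even for bounded observations. More generally, if all moments are finite and the characteristic function is $O(|t|^{-a})$ with $0<a<1/2$, the optimal remainder exponent is $(2-a)/(2-4a)$. For symmetric laws, Cram\'er's condition yields every order under Hall's moment assumptions. The proofs count the frequencies at which the pair $(X,X^2)$ is nearly lattice, and measure how much the curvature of the acceptance region damps each of them.
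\end{abstract}

\section{Introduction}

This paper concerns the distribution of Student's statistic when the observations need not have a density. Let $X,X_1,\ldots,X_n$ be independent and identically distributed, with $\E X=0$, $\E X^2=1$ and $\varphi(t)=\E e^{itX}$. Write $S=\sum_{i\le n}X_i$ and $Q=\sum_{i\le n}X_i^2$. The self-normalized sum and Student's statistic are
\[
U_n=\frac{S}{\sqrt Q},\qquad T_n=\frac{S}{\sqrt{Q-S^2/n}}=\frac{U_n}{\sqrt{1-U_n^2/n}}.
\]
We set $U_n=T_n=0$ if $Q=0$, and $T_n=\pm\infty$ if $U_n=\pm\sqrt n$. The formal $k$-term Edgeworth expansion and its remainder are
\[
\Psi_{k,n}(x)=\Phi(x)+\sum_{j=1}^k n^{-j/2}p_j(x)\Phi'(x),\qquad
\Delta_{k,n}=\sup_{x\in\R}\big|\P(T_n\le x)-\Psi_{k,n}(x)\big|.
\]
Here $\Phi$ is the standard normal distribution function. The polynomial $p_j$ depends only on the first $j+2$ moments of $X$; for instance, $p_1(x)=\E X^3\,(2x^2+1)/6$. The classical validity result reads as follows.

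\begin{theorem}[Hall \cite{hall87}]\label{thm:hall}
Let $k\ge1$. If $\E|X|^{k+2}<\infty$ and the law of $X$ has a nonzero absolutely continuous component, then $\Delta_{k,n}=o(n^{-k/2})$.
\end{theorem}

For the standardized mean $S/\sqrt n$, the corresponding theorem \cite{petrov} requires only Cram\'er's condition
\begin{equation}\label{eq:C}
\limsup_{|t|\to\infty}|\varphi(t)|<1.
\end{equation}
Our goal is to decide whether \eqref{eq:C} can replace the absolutely continuous component in Theorem~\ref{thm:hall}. For $k=1$ it can, by Bloznelis and Putter \cite{bp}. To our knowledge the question has remained open for every $k\ge2$. Beckedorf and Rohde \cite[Section 3]{br} discuss the gap between the two conditions and explain why the existing method needs the stronger one, even for symmetric laws.

\paragraph{Challenges in Studentization.}
The statistic depends on $(S,Q)$, and \eqref{eq:C} does not imply Cram\'er's condition for $(X,X^2)$. The theory of smooth functions of means \cite{bg78} therefore does not apply. For symmetric statistics, Cram\'er's condition on the linear part gives a remainder $O(n^{-1})$ \cite{bgz}. The improvement to $o(n^{-1})$ in \cite{blg} excludes quadratic parts of the form $g(x)h(y)+h(x)g(y)$, where $g$ is the linear kernel. The leading quadratic part of $T_n$ has exactly this form.

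\subsection{Our Contributions}

We answer the question for every $k$, through three results.

First, \eqref{eq:C} and $\E X^4<\infty$ give $\Delta_{2,n}=o(n^{-1})$. If $X$ is symmetric, \eqref{eq:C} can replace Hall's smoothness assumption for every $k$.

Second, the answer is negative for every $k\ge3$ without symmetry. For any $\delta_n\to0$, there is a fixed bounded law with $\varphi(t)\to0$ whose remainder exceeds $\delta_n/n$ infinitely often, however many terms are used.

Finally, we find the exact gain from polynomial decay of $\varphi$. If $\varphi(t)=O(|t|^{-a})$ with $0<a<1/2$ and all moments are finite, the optimal remainder exponent is
\begin{equation}\label{eq:gamma}
\gamma(a)=\frac{2-a}{2-4a}=1+\frac{3\beta}{2},\qquad\text{where }\ \beta=\frac{a}{1-2a}.
\end{equation}
For these laws $S$ has a density once $n$ is large, and $S/\sqrt n$ has expansions of all orders. The loss is caused by Studentization alone.

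\subsection{Preliminaries on Characteristic Functions}

Put $Z=(X,X^2)$. For $\xi=(t,s)\in\R^2$ define
\[
\chi(\xi)=\E e^{i\xi\cdot Z},\qquad d(\xi)=\big(1-|\chi(\xi)|^2\big)^{1/2}.
\]
We call a large frequency $\xi$ \emph{resonant} if $d(\xi)$ is small, that is, if $tX+sX^2$ is nearly constant modulo $2\pi$.

If $Z'$ is an independent copy of $Z$, then $2d(\xi)^2=\E|e^{i\xi\cdot(Z-Z')}-1|^2$. Also, $d(\xi)^2$ is the variance of $e^{i\xi\cdot Z}$. The Minkowski and Cauchy--Schwarz inequalities therefore give
\begin{gather}
d(-\xi)=d(\xi),\qquad d(\xi+\zeta)\le d(\xi)+d(\zeta),\qquad |\chi(\xi)|^n\le e^{-nd(\xi)^2/2},\label{eq:sub}\\
|\chi(\xi+\zeta)-\chi(\xi)\chi(\zeta)|\le d(\xi)d(\zeta),\qquad |\partial_t\chi(\xi)|\le d(\xi).\label{eq:cov}
\end{gather}

\subsection{Notation}

The positive constants $c,C$ may depend on the law of $X$ and on fixed parameters, but never on $n$ or on the argument $x$. We write $A\asymp B$ if $cB\le A\le CB$. Fourier transforms are $\widehat f(y)=\int f(x)e^{-iy\cdot x}\dd x$. A quantity is \emph{negligible} if it is $O(n^{-M})$ for every $M$. We fix a smooth $\rho:\R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$.

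The expansion for $U_n$ is $\Psi^U_{k,n}(x)=\Psi_{k,n}\big(x(1-x^2/n)^{-1/2}\big)$, extended by $0$ and $1$ outside $(-\sqrt n,\sqrt n)$. Its remainder is again $\Delta_{k,n}$. It is Lipschitz uniformly in $n$, and each of its derivatives is bounded on compact sets uniformly in large $n$.

\section{High-order Accuracy through Resonant Frequencies}

\subsection{An Insight into the Role of Curvature}

We first explain \eqref{eq:gamma} informally. Suppose that $(t,-s)$ is resonant, with $t,s>0$. Then $(S,Q)$ is concentrated near the parallel lines $tS-sQ\in\mathrm{const}+2\pi\mathbb Z$. The boundary $S=x\sqrt Q$ of the event $\{U_n\le x\}$ is tangent to this direction near $Q=n$ when $s/t\approx x/(2\sqrt n)$.

A central line carries probability of order $1/(t\sqrt n)\asymp1/(ns)$. Since the boundary is curved, it stays within one spacing of that line only along a fraction $s^{-1/2}$ of this probability. The resonance should therefore cause an error of order
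\[
n^{-1}s^{-3/2}.
\]
Cram\'er's condition forces $s\to\infty$, but at no particular rate. Decay of order $|t|^{-a}$ forces $s\ge ct^{2a}$. Together with $t\asymp s\sqrt n$, this gives $s\ge cn^{\beta}$ and suggests \eqref{eq:gamma}. For the upper bound one must also show that many resonances together do no more harm than one.

\subsection{A Comparison Inequality}

The next two statements make the upper bound precise. They are proved in Appendices~\ref{app:aux} and~\ref{app:comp}, respectively.

\begin{lemma}\label{lem:d}
Assume \eqref{eq:C} and $\E X^4<\infty$. There are $r_0\in(0,1]$ and $d_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] $d(\xi)\asymp|\xi|$ for $|\xi|\le r_0$.
\item[(ii)] For each $V\geq1$, $\inf\{d(t,s):|s|\le V,\ |(t,s)|\ge r_0\}>0$. For $V=1$ this infimum equals $3d_0$.
\item[(iii)] $\int_B e^{-nd(\xi)^2/8}\dd\xi\le C/n$ for every Borel set $B$ of diameter at most $2$.
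\item[(iv)] For each $j\in\mathbb Z$, the set $\{(t,s):j\le s\le j+1,\ d(t,s)\le d_0\}$ has diameter at most $r_0$.
\end{enumerate}
\end{lemma}

Given $k,M\ge2$, $\lambda\in(0,1/2]$ and $x\ne0$, put $\kappa=-x/(2\sqrt n)$ and
\[
D=\frac{|s-\kappa t|}{\lambda|\kappa t|},\qquad
\mathcal J_n(x)=\frac{|x|}{(1+|x|)^{k+1}}\iint_{|s|\ge1,\ d(t,s)\le d_0}\frac{e^{-nd(t,s)^2/8}}{|s|^{3/2}(1+D)^{M}}\dd t\dd s.
\]
The quantity $D$ measures the failure of tangency.

\begin{proposition}\label{prop:comp}
Assume \eqref{eq:C}, and fix integers $k,M\ge2$.
\begin{enumerate}
\item[(a)] If $\E|X|^{k+2}<\infty$ and $\lambda=1/2$, then $\Delta_{k,n}\le C\sup_{x\neq0}\mathcal J_n(x)+o(n^{-k/2})$.
\item[(b)] If all moments of $X$ are finite and $\lambda=n^{-1/2+\varepsilon}$ with $0<\varepsilon<1/4$, then
$\Delta_{k,n}\le C\sup_{x\neq0}\mathcal J_n(x)+O(n^{1-k/4})$.
\end{enumerate}
\end{proposition}

\section{Theoretical Guarantees and Their Sharpness}

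\subsection{Assumptions}

Besides \eqref{eq:C}, we use the following stronger condition.

\begin{assumption}\label{ass:a}
All moments of $X$ are finite, and $|\varphi(t)|\le C(1+|t|)^{-a}$ for a given $a\in(0,1/2)$.
\end{assumption}

The value $1/2$ is the natural endpoint. Any larger exponent makes $\varphi$ square integrable, so that $X$ has a density and Theorem~\ref{thm:hall} applies.

\subsection{Guarantees under Cram\'er's Condition and Fourier Decay}

\begin{theorem}\label{thm:cramer}
Assume \eqref{eq:C}.
\begin{enumerate}
\item If $\E X^4<\infty$, then $\Delta_{2,n}=o(n^{-1})$.
\item If $X$ is symmetric and $\E|X|^{k+2}<\infty$ for an integer $k\ge2$, then $\Delta_{k,n}=o(n^{-k/2})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:decay}
Under Assumption~\ref{ass:a}, for every $k\ge1$ and $\varepsilon>0$,
\[
\Delta_{k,n}=O\big(n^{-(k+1)/2}+n^{-\gamma(a)+\varepsilon}\big).
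\]
\end{theorem}

\subsection{Matching Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $a\in[0,1/2)$, and let $\delta_n>0$ tend to zero. There is a bounded $X$ with $\E X=0$, $\E X^2=1$ and $\varphi(t)=o(|t|^{-a})$ such that, for every $k\geq1$ and every nondegenerate interval $I\subset(0,\infty)$,
\[
\limsup_{n\to\infty}\ \frac{n^{\gamma(a)}}{\delta_n}\ \sup_{x\in I}\big|\P(T_n\le x)-\Psi_{k,n}(x)\big|=\infty.
\]
The same holds for the approximation of $\P(|T_n|\le x)$ by $\Psi_{k,n}(x)-\Psi_{k,n}(-x)$.
\end{theorem}

Since $\gamma(0)=1$, the first part of Theorem~\ref{thm:cramer} cannot be improved. Solving $\gamma(a)=k/2$ gives the threshold for each further term.

\begin{corollary}
Let $k\ge3$. If $a>(k-2)/(2k-1)$, then Assumption~\ref{ass:a} implies $\Delta_{k,n}=o(n^{-k/2})$. If $a<(k-2)/(2k-1)$, it does not, even for bounded $X$.
\end{corollary}

\section{Specific Applications}

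\begin{example}[Two-sided tests]
For bounded $X$ with a density, the polynomials $p_1$ and $p_3$ cancel by parity and
\[
\P(|T_n|\le x)=2\Phi(x)-1+2n^{-1}p_2(x)\Phi'(x)+O(n^{-2})
\]
uniformly in $x\geq0$. This formula underlies the theory of symmetric bootstrap-$t$ intervals \cite{hall92}. By Theorems~\ref{thm:decay} and~\ref{thm:lower}, it remains valid under Assumption~\ref{ass:a} when $a>2/7$ and can fail when $a<2/7$. Under \eqref{eq:C} alone, its remainder is $o(n^{-1})$ and in general no smaller.
\end{example}

\begin{example}[Cantor-type laws]
Let $X$ be the standardization of $\sum_{j\ge1}\theta^jB_j$, where $0<\theta<1/2$ and the $B_j$ are independent Bernoulli$(p)$ variables with $0<p<1$. This law is singular. For large $|t|$, some $|t|\theta^j$ lies in $[\theta\pi,\pi]$. The corresponding factor of the characteristic function of the series has modulus bounded away from one, so \eqref{eq:C} holds. Theorem~\ref{thm:cramer} gives two terms for every $p$ and all terms for $p=1/2$, without any estimate for the law of $X^2$.
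\end{example}

\section{Conclusion and Discussion}

Cram\'er's condition can replace Hall's smoothness assumption precisely for $k\le2$. Beyond that order, the guaranteed accuracy is governed by the decay of $\varphi$ through \eqref{eq:gamma}. We have not decided whether the factor $n^{\varepsilon}$ in Theorem~\ref{thm:decay} can be removed, or which moments that theorem really needs. Our lower bound concerns smooth approximations. The bootstrap distribution inherits the resonances of the population, so its accuracy for these laws is a separate question.

\appendix

\section{Related Literature}

Expansions for Student's statistic go back to Chung \cite{chung}. Bhattacharya and Ghosh \cite{bg78} treated smooth functions of means under a joint Cram\'er condition, and Hall \cite{hall87} reached minimal moments. The joint condition has since been relaxed to conditional versions \cite{bairao,whb} and to weak versions \cite{ap,song}. For $T_n$, these are still conditions on the pair $(X,X^2)$.

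The closest work is on symmetric statistics. Bentkus, G\"otze and van Zwet \cite{bgz} gave an example, due to G\"otze and van Zwet, in which the linear and quadratic parts combine into a near-lattice structure and cause fluctuations of order $n^{-1}$. Our lower bound uses the same mechanism. Their statistic is designed for each $n$, whereas here the statistic is Student's and the law is fixed. Separation of the near-maxima of a characteristic function is also central in \cite{blg}.

We borrow two tools from harmonic analysis. The law in Theorem~\ref{thm:lower} is an infinite product of periodic bumps, as in Kaufman \cite{kauf}, and the use of a curved phase to produce Fourier decay appears in \cite{kauf2}. Lemma~\ref{lem:res}(ii) is a large-values argument of Hal\'asz--Montgomery type \cite{mont}.

\section{Proof of Main Results}

The proofs use Lemmas~\ref{lem:osc} and~\ref{lem:res} of Appendix~\ref{app:aux}, which are independent of this section.

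\subsection{Proof of Proposition~\ref{prop:comp}}\label{app:comp}

Put $m=k+2$, $u=S/\sqrt n$ and $q=Q/n$, so that $U_n=u/\sqrt q$.

\paragraph{Step 1: A comparison law.}
By \eqref{eq:C}, $X$ has infinite support. Hence $(\E X^j)_{j\le m}$ is an interior point of the convex hull of the curve $(y^j)_{j\le m}$, $y\in\R$. Indeed, a supporting hyperplane would give a nonzero nonnegative polynomial with expectation zero.

It follows that some mixture $\widetilde X$ of a finitely supported law and a standard normal law, the latter with positive weight, has the same first $m$ moments as $X$. We mark the objects attached to $\widetilde X$ by a tilde. Theorem~\ref{thm:hall} applies to $\widetilde X$, with the same $\Psi_{k,n}$.

For a standard normal $\Gamma$,
\[
|\E e^{i(t\Gamma+s\Gamma^2)}|=(1+4s^2)^{-1/4}\exp\{-t^2/(2+8s^2)\}.
\]
Thus $\widetilde d(\xi)\asymp|\xi|$ for $|\xi|\le r_0$, and $\widetilde d(\xi)\ge c$ for $|\xi|\ge r_0$.

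\paragraph{Step 2: Smoothing.}
For $x\ge-1$ define
\[
G(u,q)=\mathbf 1\{u>x\sqrt q\}\,(u+i)^{-m}\rho\Big(\frac{q-1}{\lambda}\Big),\qquad
P_n(x)=\E\big[G(u+n^{-m}\Gamma,q)(u+i)^m\big],
\]
where $\Gamma$ is independent of the sample. Replacing the last factor by $(u+n^{-m}\Gamma+i)^m$ changes $P_n(x)$ by $O(n^{-m})$.

We also have $\P(|q-1|>\lambda/2)=o(n^{-k/2})$. In case (b) this follows from Markov's inequality for high moments. In case (a) we apply, with $Y=X^2$ and $p=m/2$, the following result of \cite{bk}: if $\E|Y|^p<\infty$ with $p\ge1$, then $\P(|\bar Y_n-\E Y|>c)=o(n^{1-p})$. Consequently, with $\eta=n^{1-m}$ and uniformly in $x\ge-1$,
\[
\P(U_n>x+\eta)-o(n^{-k/2})\le\operatorname{Re}P_n(x)\le\P(U_n>x-\eta)+o(n^{-k/2}).
\]
The same holds for $\widetilde X$. Theorem~\ref{thm:hall} and the Lipschitz property of $\Psi^U_{k,n}$ now give
\begin{equation}\label{eq:red}
\sup_{x\ge0}\big|\P(U_n\le x)-\Psi^U_{k,n}(x)\big|\le\sup_{x\ge-1}|P_n(x)-\widetilde P_n(x)|+o(n^{-k/2}).
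\end{equation}
Negative arguments are handled by passing to $-X$ and $-\widetilde X$, which replaces $\mathcal J_n(x)$ by $\mathcal J_n(-x)$. So it suffices to bound the right side of \eqref{eq:red}.

\paragraph{Step 3: The kernel.}
We have
\[
\widehat G(\tau,\sigma)=\int\rho\Big(\frac{q-1}\lambda\Big)A(\tau,x\sqrt q)\,e^{-i(\tau x\sqrt q+\sigma q)}\dd q,\qquad
A(\tau,y)=\int_0^\infty\frac{e^{-i\tau v}\dd v}{(y+v+i)^{m}}.
\]
For $y\ge-2$, a direct estimate and one integration by parts give
\[
|\partial_y^jA(\tau,y)|\le C_j(1+|y|)^{1-m-j}(1+|\tau|)^{-1}.
\]
Substitute $q=1+\lambda v$ and put $\Lambda=\lambda^2|\tau x|$. As a function of $v$, the phase has first derivative $\lambda(\sigma+\tau x/2)+O(\Lambda)$. Its second derivative has modulus $\asymp\Lambda$, and its higher derivatives are $O(\Lambda)$.

Apply Lemma~\ref{lem:osc}(ii) when $\lambda|\sigma+\tau x/2|$ exceeds a large multiple of $1+\Lambda$. Otherwise apply Lemma~\ref{lem:osc}(i) or the trivial bound. For every $M'$ this yields
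\begin{equation}\label{eq:ker}
|\widehat G(\tau,\sigma)|\le\frac{C\lambda\,(1+|x|)^{1-m}}{(1+|\tau|)(1+\Lambda)^{1/2}}\Big(1+\frac{\lambda|\sigma+\tau x/2|}{1+\Lambda}\Big)^{-M'}.
\end{equation}
Let $e_n(\tau)=\exp(-\tau^2n^{-2m}/2)$. By \eqref{eq:ker}, $\iint|\widehat G|e_n\le n^C$ uniformly in $x$. The Gaussian smoothing of $G$ is continuous and integrable, so Fourier inversion gives
\begin{equation}\label{eq:inv}
P_n(x)-\widetilde P_n(x)=\frac1{4\pi^2}\iint\widehat G\,e_n\,(\psi_n-\widetilde\psi_n)\dd\tau\dd\sigma,\qquad
\psi_n=\E\big[(u+i)^me^{i(\tau u+\sigma q)}\big].
\end{equation}

Write $\xi=(t,s)=(\tau/\sqrt n,\sigma/n)$. Then $\psi_n=(i-i\partial_\tau)^m\chi(\xi)^n$. This is a sum of boundedly many terms
\begin{equation}\label{eq:terms}
\chi^{n-r}\prod_{l=1}^r\big(n\,\partial_\tau^{j_l}\chi\big),\qquad j_l\ge1,\quad\sum_lj_l\le m,
\end{equation}
with bounded coefficients that do not depend on the law. By \eqref{eq:cov}, $|n\partial_\tau\chi|\le\sqrt n\,d(\xi)$. For $2\le j\le m$ we have $|n\partial_\tau^j\chi|\le C$. Hence, for $n\geq2m$,
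\begin{equation}\label{eq:psi}
|\psi_n|\le C\big(1+\sqrt n\,d(\xi)\big)^me^{-nd(\xi)^2/4}\le Ce^{-nd(\xi)^2/8}.
\end{equation}

\paragraph{Step 4: The region $|\xi|\le r_0$.}
Put $h=|t|+|s|^{1/2}$. For $0\le j\le m$, expand $y\mapsto\exp\{i(ty/h+sy^2/h^2)\}$ at zero to degree $m-j$. The remainder is at most $C|y|^{m-j}\min(1,|y|)$. Take $y=hX$ and $y=h\widetilde X$, and use the matching moments. This gives
\[
|\partial_t^j(\chi-\widetilde\chi)|\le h^{m-j}\omega(h),
\]
where $\omega$ is bounded and $\omega(h)\to0$ as $h\to0$.

Let $H=\sqrt n\,h=|\tau|+|\sigma|^{1/2}$. Then $|n\partial_\tau^j(\chi-\widetilde\chi)|\le n^{-k/2}H^{m-j}\omega(H/\sqrt n)$. Replace the factors of \eqref{eq:terms} one at a time, including the $n-r$ factors $\chi$. Since $d(\xi)\asymp\widetilde d(\xi)\asymp|\xi|$, we obtain
\begin{equation}\label{eq:low}
|\psi_n-\widetilde\psi_n|\le Cn^{-k/2}(1+H)^m\,\omega(H/\sqrt n)\,e^{-c(\tau^2+\sigma^2/n)}.
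\end{equation}

In case (b), use $|\widehat G|\le C$. The region then contributes $O(n^{-k/2+m/4+1/2})=O(n^{1-k/4})$ to \eqref{eq:inv}.

In case (a), put $B=1+|\tau x|$. Then \eqref{eq:ker} gives $|\widehat G|\le C(1+|x|)^{1-m}B^{-1/2}(1+|\sigma|/B)^{-M'}$. Integrating \eqref{eq:low} first in $\sigma$ and then in $\tau$ bounds the contribution by $Cn^{-k/2}(1+|x|)^{(3-m)/2}$. For $x$ in a bounded set, dominated convergence improves this to $o(n^{-k/2})$ uniformly. Since $m\ge4$, the contribution is $o(n^{-k/2})$ uniformly in $x\geq-1$.

\paragraph{Step 5: The region $|\xi|>r_0$.}
By \eqref{eq:psi} and $\iint|\widehat G|e_n\le n^C$, the term $\widetilde\psi_n$ is negligible here. So is the part of $\psi_n$ where $d(\xi)>d_0$. By Lemma~\ref{lem:d}(ii), what remains has $|s|\ge1$, that is, $|\sigma|\ge n$.

If $\Lambda<1$, then $|\tau x|<\lambda^{-2}\le n$, so $|\sigma+\tau x/2|\ge|\sigma|/2$. Since $\lambda n\ge\sqrt n$, this part is negligible by \eqref{eq:ker}.

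If $\Lambda\ge1$, use $\tau x=-2n\kappa t$, $\sigma+\tau x/2=n(s-\kappa t)$ and $\mathrm d\tau\dd\sigma=n^{3/2}\dd t\dd s$. Then \eqref{eq:ker} gives
\[
n^{3/2}|\widehat G|\le C|x|(1+|x|)^{-k-1}|\kappa t|^{-3/2}(1+D)^{-M'}.
\]
Moreover,
\begin{equation}\label{eq:sD}
|s|\le|\kappa t|(1+D).
\end{equation}
With $M'=M+2$ and \eqref{eq:psi}, this part contributes at most $C\mathcal J_n(x)$. \qed

\subsection{Proof of Theorem~\ref{thm:cramer}}

For $j\ge1$, let $b_{j,n}$ be the integral of $ne^{-nd^2/8}$ over $\{j\le|s|\le j+1,\ d\le d_0\}$. By Lemma~\ref{lem:d}(iii) and (iv), $b_{j,n}\le C$. By Lemma~\ref{lem:d}(ii) and (iv), $b_{j,n}\to0$ for each fixed $j$. Hence
\begin{equation}\label{eq:sum}
n\iint_{|s|\ge1,\ d\le d_0}|s|^{-3/2}e^{-nd^2/8}\dd t\dd s\le\sum_{j\ge1}j^{-3/2}b_{j,n}\longrightarrow0.
\end{equation}
Proposition~\ref{prop:comp}(a) with $k=2$ proves the first part.

If $X$ is symmetric, then $d(t,s)=d(t,-s)$, and so $d(2t,0)\le2d(t,s)$. By Lemma~\ref{lem:d}(ii), $d(t,s)\le d_0$ then forces $|t|\le1$. On the domain of $\mathcal J_n(x)$, \eqref{eq:sD} therefore gives $1+D\ge\sqrt n/|x|$. Taking $M=k$ and using \eqref{eq:sum}, we get $\mathcal J_n(x)\le Cn^{-k/2-1}$. The second part follows from Proposition~\ref{prop:comp}(a). \qed

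\subsection{Proof of Theorem~\ref{thm:decay}}

Fix $\varepsilon\in(0,1/4)$ and put $L=n^\varepsilon$. In this proof, $A\ll B$ means $A\le CL^{C'}B$, where $C'$ depends only on $a$. We show that $\Delta_{k,n}\ll n^{-\gamma(a)}$ for all sufficiently large $k$. The theorem follows, because $\varepsilon$ is arbitrary and $\Psi_{k,n}-\Psi_{k',n}=O(n^{-(k'+1)/2})$ for $k'<k$.

Apply Proposition~\ref{prop:comp}(b), with $k$ and $M$ so large that $k/4-1$, $\varepsilon k$ and $\varepsilon M$ all exceed $\gamma(a)$. By Lemma~\ref{lem:d}(iv), $|s|^{-3/2}$ is integrable over the domain of $\mathcal J_n$. Hence the arguments $|x|>L$, and the regions $D>L$ and $d>L/\sqrt n$, contribute $O(n^{-\gamma(a)})$. So does the region $|s|>n^{3\beta}$, because $b_{j,n}\le C$.

For $0<|x|\le L$, what remains is covered by $O(\log n)$ sets
\[
\mathcal R(V)=\big\{(t,s):\ V\le|s|<2V,\ \ d(t,s)\le Ln^{-1/2},\ \ |s-\kappa t|\le L^2n^{-1/2}|\kappa t|\big\}
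\]
with dyadic $V\ge1$. Let $\mathcal A$ be a maximal $r_0$-separated subset of $\mathcal R(V)$, and let $N=|\mathcal A|$. By Lemma~\ref{lem:d}(iii), the set $\mathcal R(V)$ contributes at most $C\min(1,|x|)NV^{-3/2}n^{-1}$ to $\mathcal J_n(x)$. The following claim therefore completes the proof.

\begin{claim}
If $V=n^\beta v$, then $\min(1,|x|)\,N\ll v^{3/2}$.
\end{claim}

\begin{proof}
Assume that $N\ge1$ and that $n$ is large. On $\mathcal R(V)$ we have $V/2\le|\kappa t|\le3V$ and $|s-\kappa t|\le b$, where $b=3L^2Vn^{-1/2}$. Also $|\kappa|\le L/\sqrt n$.

\emph{Step 1: Spacing.} Let $(t,s)$ satisfy $d(t,s)\le2L/\sqrt n$ and $|(t,s)|\ge r_0$. Since $2a\beta=\beta-a$, Lemma~\ref{lem:res}(iii) gives
\begin{equation}\label{eq:gap1}
|s|\gg n^{\beta-a}.
\end{equation}
If in addition $1\le|s|\le2|\kappa t|$, then $\sqrt n|s|/(2L)\le|t|\le C|s|^{1/(2a)}$ by Lemma~\ref{lem:res}(i). In that case
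\begin{equation}\label{eq:gap2}
|s|\gg n^\beta.
\end{equation}
Applied to a point of $\mathcal A$, this shows that $v\gg1$.

Now let $(t,s)$ be the difference of two distinct points of $\mathcal A$. It satisfies \eqref{eq:gap1} and $|s-\kappa t|\le2b$. Hence it satisfies \eqref{eq:gap2} unless $|s|<4b+1$.

Put $p=n^{1/2-a}$ and $\nu=1+v/p$. By \eqref{eq:gap1}, an interval of length $O(b+1)$ contains the $s$-coordinates of $\ll\nu$ points of $\mathcal A$. Split $[-2V,2V]$ into intervals shorter than the gap in \eqref{eq:gap2}, or alternatively shorter than the gap in \eqref{eq:gap1}. This gives the two bounds
\begin{equation}\label{eq:N12}
N\ll v\nu,\qquad N\ll vn^{a}.
\end{equation}

\emph{Step 2: Large values.} Put $F=V/|\kappa|$. Split the $t$-axis into intervals of length $K(b+1)$, where $K$ is a large constant. Two points of $\mathcal A$ over the same interval have $s$-coordinates within $O(b+1)$, so each interval carries $\ll\nu$ points.

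We can thus choose a nonempty $\mathcal A'\subset\mathcal A$ with $|\mathcal A'|\gg N/\nu$ whose $t$-coordinates are $K(b+1)$-separated. At the cost of a constant factor, we may assume that they all lie in $[F_1,3F_1/2]$ or all lie in its negative, where $F_1\asymp F$.

Fix $\xi_0\in\mathcal A'$ and let $J=\lfloor\sqrt n/(2L)\rfloor$. The points $\xi+j\xi_0$, with $\xi\in\mathcal A'$ and $0\le j<J$, satisfy $d\le1/2$ and have norm $O(JF)$. Let $(t,s)$ be the difference of two of them with distinct labels $(\xi,j)$.
\begin{itemize}
\item If their values of $j$ agree, then $|t|\ge K(b+1)$ and $|s|\le(|\kappa|+2/K)|t|$.
\item If their values of $j$ differ by $l\ne0$, then $|t|\ge|l|F_1/2$ and $|s|\le6|l|V\le C|\kappa||t|$.
\end{itemize}
So the $t$-coordinates of these points are $1$-separated. For $K$ and $n$ large, we also have $|t+2sy|\ge|t|/2$ on the support of the cutoff $w_\infty$ of Lemma~\ref{lem:res}. By Lemma~\ref{lem:osc}(ii), the corresponding integral in \eqref{eq:orth} is $O(t^{-2})$. Thus \eqref{eq:orth} holds with $K_0=O(1)$, and Lemma~\ref{lem:res}(ii) gives $J|\mathcal A'|\le C(JF)^{1-2a}$.

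Since $F=2vn^{\beta+1/2}/|x|$ and $(\beta+1/2)(1-2a)=1/2$, it follows that
\begin{equation}\label{eq:N3}
N\ll\nu\,p\,(v/|x|)^{1-2a}.
\end{equation}

\emph{Step 3: Combining the bounds.} If $v\le p^2$, the first bound in \eqref{eq:N12} gives $N\ll v+v^2/p\ll v^{3/2}$. If $v>p^2$ and $a\le1/4$, then $n^a\le p\le\sqrt v$, and the second bound in \eqref{eq:N12} suffices. If $v>p^2$ and $a>1/4$, then $\nu\le2v/p$, and \eqref{eq:N3} gives $\min(1,|x|)N\ll v^{2-2a}\le v^{3/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\subsubsection{Construction of the Law}

Let $g\ge0$ be smooth and supported in $[-1,1]$, with $\int g=1$. For $0<h<1$ put
\[
g_h(\theta)=\frac{2\pi}h\sum_{l\in\mathbb Z}g\Big(\frac{\theta-2\pi l}h\Big)=\sum_{l\in\mathbb Z}\widehat g(lh)e^{il\theta}.
\]
Set $f_0=g$. At stage $j$ we choose first $B_j\ge j$ and then $t_j\geq1$, and we define
\[
s_j=B_jt_j^{2a},\qquad h_j=\frac{s_j}{jt_j},\qquad f_j(y)=f_{j-1}(y)\,g_{h_j}(t_jy-s_jy^2).
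\]

\begin{claim}
If $t_j\ge16s_j$, then $|\widehat f_j(z)-\widehat f_{j-1}(z)|\le C_jB_j^{-1/2}(1+|z|)^{-a}$ for all $z\in\R$, where $C_j$ does not depend on $B_j$ or $t_j$.
\end{claim}

\begin{proof}
Drop the index $j$ from $B,t,s,h$. The difference equals $\sum_{l\ne0}\widehat g(lh)I_l$, where
\[
I_l=\int f_{j-1}(y)e^{i((lt-z)y-lsy^2)}\dd y.
\]
Call $l$ \emph{near} if $|lt-z|<4|l|s+t/2$. A near index satisfies $|l|/4\le r\le2|l|$, where $r=|z|/t$. Hence there are at most $C(1+rs/t)=C(1+jrh)$ of them. Each has $|\widehat g(lh)|\le C/(1+rh)$, and $|I_l|\le C_j(rs)^{-1/2}$ by Lemma~\ref{lem:osc}(i). As $r\ge1/4$, their total is at most $C_j(s\max(1,r))^{-1/2}$.

For the other indices, Lemma~\ref{lem:osc}(ii) gives $|I_l|\le C_j|lt-z|^{-2}$. They satisfy $|lt-z|\ge\max(t,rs)/2$, as one sees by separating the cases $|l|t\ge|z|/2$ and $|l|t<|z|/2$. Their total is at most $C_j/\max(t,rs)$, which obeys the same bound.

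Finally, $(s\max(1,r))^{-1/2}\le B^{-1/2}\max(t,|z|)^{-a}$.
\end{proof}

Choose $B_j$ with $C_jB_j^{-1/2}\le2^{-j-1}$. Then choose $t_j$ so large that $t_j/s_j\ge\max(16,j)$ and
\begin{equation}\label{eq:choice}
B_j^{3/(1-2a)}\le\min(\log n,\ 1/\delta_n)\qquad\text{for all }n\ge t_j/s_j.
\end{equation}
The transforms $\widehat f_j$ converge uniformly. So $f_j(y)\dd y$ converges weakly to a measure on $[-1,1]$ of mass at least $1/2$. Let $Y$ have the normalized limit law. Every $\widehat f_j$ decays rapidly, so the claim shows that the characteristic function of $Y$ is $o(|z|^{-a})$. In particular $Y$ is nondegenerate. Let $X$ be its standardization.

Almost surely, $t_jY-s_jY^2$ is within $h_j$ of $2\pi\mathbb Z$. Up to an additive constant it equals $t_j'X-s_j'X^2$, where $t_j'\asymp t_j$ and $s_j'\asymp s_j$. From now on we write $t=t_j'$, $s=s_j'$ and $\xi=(t,-s)$, and we let $j\to\infty$.

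Fix $x_0$ in the interior of $I$. Let $n$ be the integer nearest to $(x_0t/(2s))^2$, and put
\[
x=2\sqrt n\,s/t\to x_0,\qquad\Lambda=s/x^2\to\infty.
\]
Then $t\asymp\Lambda\sqrt n$ and $\Lambda\asymp B_j^{1/(1-2a)}n^\beta$. For large $j$ we have $n\ge t_j/s_j$. Hence \eqref{eq:choice} and $d(\xi)\le h_j$ give
\begin{equation}\label{eq:par}
\sqrt n\,d(\xi)\to0,\qquad cn^\beta\le\Lambda\le Cn^\beta\log n,\qquad n^{-1}\Lambda^{-3/2}\ge c\,\delta_n^{1/2}n^{-\gamma(a)}.
\end{equation}

\subsubsection{Detection of the Resonance}

Consider the test function
\[
f(u)=g\big(\sqrt n(u-x)\big)\exp(in\Lambda u^2).
\]
Its total variation is $O(t)$. Substituting $y=\sqrt n(u-x)$ and applying Lemma~\ref{lem:osc}(ii) gives $\int f\dd\Psi^U_{k,n}=O(t^{-2})$. For large $j$, the map $u\mapsto u(1-u^2/n)^{-1/2}$ sends the support of $f$ into $I$. Integration by parts therefore yields
\begin{equation}\label{eq:test}
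|\E f(U_n)|\le Ct\sup_{y\in I}\big|\P(T_n\le y)-\Psi_{k,n}(y)\big|+O(t^{-2}).
\end{equation}
The same inequality bounds $\E f(|U_n|)=\E f(U_n)+\E f(-U_n)$ by the two-sided error.

\begin{claim}\label{cl:det}
For large $j$, $|\E f(U_n)|\ge c(n\Lambda)^{-1/2}$, and $\E f(-U_n)$ is negligible.
\end{claim}

By the claim and \eqref{eq:test}, both errors are at least $cn^{-1}\Lambda^{-3/2}$. In view of \eqref{eq:par}, this proves Theorem~\ref{thm:lower}.

\subsubsection{Proof of Claim~\ref{cl:det}}

\paragraph{Step 1: Coordinates.}
Put $y=\sqrt n(U_n-x)$, $z=x(\sqrt Q-\sqrt n)$ and $b=1+z/(x\sqrt n)$. Then
\[
S=x\sqrt n+z+yb,\qquad Q=nb^2,\qquad\mathrm dS\dd Q=\frac{2\sqrt n}xb^2\dd y\dd z.
\]
Since $y-z=\sqrt n\,U_n-x\sqrt Q$, expanding the square gives the exact identity
\[
n\Lambda U_n^2=\Lambda(y-z)^2+tS-sQ.
\]
Let $L=n^\varepsilon$, with $\varepsilon>0$ small in terms of $a$. Define $H(S,Q)=g(y)\rho(z/L)e^{i\Lambda(y-z)^2}$. By Hoeffding's inequality, $\P(|z|>L/2)$ is negligible. Up to a negligible error, Fourier inversion thus gives
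\begin{equation}\label{eq:Hinv}
\E f(U_n)=\frac1{4\pi^2}\int\widehat H(\zeta)\,\chi(\xi+\zeta)^n\dd\zeta,\qquad\zeta=(t',s').
\end{equation}
The formula for $\E f(-U_n)$ has $\xi^-=(-t-t',-s+s')$ in place of $\xi+\zeta$.

\paragraph{Step 2: Negligible frequencies.}
On the support of $H$, all derivatives of $y$ and $z$ of positive order with respect to $(S,Q/\sqrt n)$ are bounded. So the derivatives of $H$ of order $M$ in these variables are $O((\Lambda L)^M)$. Hence, for every $M$,
\[
|\widehat H(\zeta)|\le C\sqrt n\,L\Big(1+\frac{|t'|+\sqrt n|s'|}{\Lambda L}\Big)^{-M}.
\]
As $\Lambda\le n^C$, we may restrict both integrals to the box $|t'|\le\Lambda L^2$, $\sqrt n|s'|\le\Lambda L^2$. In this box $|t'|=o(t)$ and $|s'|\le CL^2n^{\beta-1/2}\log n$.

In the box, $d$ is bounded below at the frequency $\xi-\xi^-=(2t+t',-s')$. For $a=0$ this follows from Lemma~\ref{lem:d}(ii), since $|s'|\le1$. For $a>0$ it follows from Lemma~\ref{lem:res}(i), since $1+|s'|=o(n^\beta)$ and $t\ge cn^{\beta+1/2}=cn^{\beta/(2a)}$. By \eqref{eq:sub}, $d(\xi^-)\ge c$. Therefore $\E f(-U_n)$ is negligible.

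Next, let $\zeta$ lie in the box with $|\zeta|\ge r_0$. We claim that $d(\zeta)\ge L/\sqrt n$. For $a=0$ this is again Lemma~\ref{lem:d}(ii). For $a>0$, Lemma~\ref{lem:res}(iii) would otherwise give $|s'|\ge cL^{-4a\beta}n^{\beta-a}$, which is impossible for small $\varepsilon$ because $a<1/2$. Hence $d(\xi+\zeta)\ge L/(2\sqrt n)$, and these frequencies are negligible in \eqref{eq:Hinv}.

\paragraph{Step 3: The main term.}
For $|t'|\le1$ and $0<b\le2$, Lemma~\ref{lem:osc}(iii) gives
\[
\int g(y)e^{-it'by}e^{i\Lambda(y-z)^2}\dd y=\sqrt{\frac{\pi i}\Lambda}\,\Big[g(z)e^{-it'bz}+O\big(\Lambda^{-1}(1+|z|)^{-2}\big)\Big].
\]
Integrating in $z$ shows that $|\widehat H(\zeta)|\le C\sqrt{n/\Lambda}$ for $|\zeta|\le r_0$. For $\zeta=(\tau,\sigma)/\sqrt n$ with $(\tau,\sigma)$ fixed, it shows that
\[
\widehat H(\zeta)=\frac2{x_0}\sqrt{\frac{\pi in}\Lambda}\;e^{-i\sigma\sqrt n}\Big[\int g(z)e^{-i\tau x_0-2i\sigma z/x_0}\dd z+o(1)\Big].
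\]

For $|\zeta|\le r_0$, Lemma~\ref{lem:d}(i), \eqref{eq:sub} and \eqref{eq:par} give $|\chi(\xi+\zeta)|^n\le Ce^{-cn|\zeta|^2}$. For fixed $(\tau,\sigma)$, \eqref{eq:cov} gives
\[
\big|\chi(\xi+\zeta)^n-\chi(\xi)^n\chi(\zeta)^n\big|\le n\,d(\xi)d(\zeta)\to0.
\]
Moreover, $e^{-i\sigma\sqrt n}\chi(\zeta)^n$ converges to the characteristic function of $N(0,\operatorname{Cov}Z)$. This normal law is nondegenerate; call its density $p_Z$. Dominated convergence in \eqref{eq:Hinv} yields
\[
\E f(U_n)=\frac2{x_0}\sqrt{\frac{\pi i}{n\Lambda}}\;\Big[\chi(\xi)^n\int g(z)\,p_Z(x_0,2z/x_0)\dd z+o(1)\Big].
\]
The integral is positive, and $|\chi(\xi)|^n\to1$ by \eqref{eq:par}. This proves the claim. \qed

\section{Auxiliary Lemmas}\label{app:aux}

\begin{lemma}[Oscillatory integrals]\label{lem:osc}
Let $w$ be smooth and supported in $[-R,R]$, let $\Theta$ be smooth and real, and let $\Lambda>0$.
\begin{enumerate}
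\item[(i)] If $|\Theta''|\ge\Lambda$ on $[-R,R]$, then $\int we^{i\Theta}=O(\Lambda^{-1/2})$.
\item[(ii)] If $|\Theta'|\ge\Lambda$ and $|\Theta^{(j)}|\le C_j\Lambda$ for $j\ge2$ on the support of $w$, then $\int we^{i\Theta}=O(\Lambda^{-M})$ for every $M$.
\item[(iii)] For $\Lambda\ge1$ and $z\in\R$,
\[
\int w(y)e^{i\Lambda(y-z)^2}\dd y=\sqrt{\pi i/\Lambda}\,\big[w(z)+O(\Lambda^{-1}(1+|z|)^{-2})\big].
\]
\end{enumerate}
The constants depend only on $R$, $M$, the $C_j$ and bounds for $w$ and finitely many of its derivatives.
\end{lemma}

These estimates are standard \cite[Chapter VIII, \S1]{stein}. Part (i) is van der Corput's lemma, and part (ii) follows by repeated integration by parts. Part (iii) is stationary phase for $|z|\le R+1$ and follows from (ii) otherwise.

\begin{proof}[Proof of Lemma~\ref{lem:d}]
A discrete law has an almost periodic characteristic function and violates \eqref{eq:C}. So $X$ is not discrete, and $\operatorname{Cov}Z$ is nonsingular. Taylor's formula gives (i).

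Suppose that (ii) fails along a sequence $\xi_j=(t_j,s_j)$. We may assume that $s_j$ converges. If $t_j$ has a bounded subsequence, then $d(t,s)=0$ for some $(t,s)\ne0$. This confines $X$ to a countable set, which is impossible. Otherwise, pass to a subsequence with $|t_{j+1}-t_j|\to\infty$. Then
\[
d(t_{j+1}-t_j,0)\le d(\xi_{j+1})+d(\xi_j)+d(0,s_{j+1}-s_j)\to0,
\]
contrary to \eqref{eq:C}. This proves the positivity in (ii), and we define $d_0$ by the case $V=1$.

For (iii), split $B$ into boundedly many pieces of diameter at most $r_0$. Let $\xi_0$ minimize $d$ on the closure of a piece. On that piece, $c|\xi-\xi_0|\le d(\xi-\xi_0)\le2d(\xi)$, and the bound follows by integration.

Finally, the difference of two points of the set in (iv) has $|s|\le1$ and $d\le2d_0$. By (ii), its norm is less than $r_0$.
\end{proof}

Under Assumption~\ref{ass:a}, $X$ has no atoms. Choose $R,h>0$ such that $\P(|X|>R/2)\le1/16$ and $\P(|X-y_0|\le h)\le1/16$ for all $y_0\in\R$. Define the cutoffs
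\[
w_\infty(y)=\rho(y/R),\qquad w_{y_0}(y)=w_\infty(y)\big[1-\rho((y-y_0)/h)\big].
\]
Their derivatives are bounded uniformly in $y_0$. Each such cutoff $w$ satisfies
\begin{equation}\label{eq:cut}
d(\xi)\le1/2\quad\Longrightarrow\quad\big|\E\,w(X)e^{i\xi\cdot Z}\big|\ge\sqrt3/2-1/8\ge1/2.
\end{equation}

\begin{lemma}[Resonances under Fourier decay]\label{lem:res}
Suppose that Assumption~\ref{ass:a} holds.
\begin{enumerate}
\item[(i)] If $d(t,s)\le1/2$, then $|t|\le C(1+|s|)^{1/(2a)}$.
\item[(ii)] Let $F\geq1$, and let $\xi_1,\ldots,\xi_N$ satisfy $d(\xi_j)\le1/2$ and $|\xi_j|\le F$. Suppose that one of the cutoffs $w$ satisfies
\begin{equation}\label{eq:orth}
\max_j\sum_{l=1}^N\Big|\int w(y)^2e^{i(\xi_j-\xi_l)\cdot(y,y^2)}\dd y\Big|\le K_0.
\end{equation}
Then $N\le CK_0F^{1-2a}$.
\item[(iii)] If $|(t,s)|\ge r_0$ and $d(t,s)\le\delta$ with $\delta>0$ small enough, then $|s|\ge c\,\delta^{-4a\beta}$.
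\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W$ be the Fourier transform of $w_\infty(y)e^{isy^2}$, and put $r=1+|s|$. By Lemma~\ref{lem:osc}(i) and (ii), $|W(z)|\le Cr^{-1/2}(1+|z|/r)^{-M-1}$ for every $M$. Using \eqref{eq:cut} and splitting the integral at $|z|=|t|/2$, we get
\[
\frac12\le\frac1{2\pi}\int|W(z)|\,|\varphi(t+z)|\dd z\le Cr^{1/2}\big(|t|^{-a}+(r/|t|)^{M}\big).
\]
Take $M$ with $M(1/(2a)-1)\ge1/2$. The right side is then less than $1/2$ once $|t|$ exceeds a large multiple of $r^{1/(2a)}$.

(ii) By \eqref{eq:cut}, there are unimodular $c_j$ such that $f(y)=w(y)\sum_jc_je^{i\xi_j\cdot(y,y^2)}$ satisfies $\E f(X)\ge N/2$. By \eqref{eq:orth}, $\|f\|_2^2\le K_0N$. We have $\E f(X)=(2\pi)^{-1}\int\widehat f\varphi$.

For $|z|\ge C_1F$ with $C_1$ large, Lemma~\ref{lem:osc}(ii) gives $|\widehat f(z)|\le CN|z|^{-2}$. After enlarging $C_1$, this range contributes at most $N/4$. The Cauchy--Schwarz inequality on the remaining range gives
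\[
\frac N4\le C\|f\|_2\Big(\int_{|z|\le C_1F}|\varphi(z)|^2\dd z\Big)^{1/2}\le C\sqrt{K_0N}\,F^{1/2-a}.
\]

(iii) Write $\xi=(t,s)$. Take $w=w_{y_0}$ with $y_0=-t/(2s)$, or $w=w_\infty$ if $s=0$. On the support of $w$ we have $|t+2sy|\ge c|\xi|$. Indeed, the left side is at least $|t|/2$ if $|t|\ge4R|s|$, and at least $h|s|$ otherwise.

Apply (ii) to $\xi_j=j\xi$ for $1\le j\le N=\lfloor1/(2\delta)\rfloor$. By Lemma~\ref{lem:osc}(ii), the off-diagonal integrals in \eqref{eq:orth} are $O(|j-l|^{-2})$, so $K_0=O(1)$. Thus $N\le C(N|\xi|)^{1-2a}$, that is, $|\xi|\ge c\,\delta^{-2\beta}$. By (i), $1+|s|\ge c|\xi|^{2a}\ge c\,\delta^{-4a\beta}$. For small $\delta$, this proves (iii).
\end{proof}

\end{document}
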